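\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\Sp{\mathbb{S}}
\def\Q{\mathcal{Q}}
\def\CC{\mathcal{C}}
\def\MM{\mathcal{M}}
\def\ep{\epsilon}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}

\newtheorem{thm}{Theorem}
\newtheorem{obs}[thm]{Observation}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{question}{Question}
\newtheorem*{mainprop}{Main Proposition}
\newtheorem{prop}{Proposition}

\begin{document}
\title{The Polynomial Carleson operator with rough kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the maximally truncated Polynomial Carleson operator on $\R^m$, $m\geq2$, is bounded on $L^p$, $1<p<\infty$, for kernels that have no smoothness in the angular variable and whose angular size is only in $L\log L$. The kernels need not be of convolution type. For homogeneous kernels $\Omega(y/|y|)|y|^{-m}$ it suffices that $\Omega$ lie in the Hardy space $H^1$ of the sphere.

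This extends the theorems of Sj\"olin, Lie and Zorin-Kranich, in which the kernel is smooth or H\"older continuous.
\end{abstract}

\maketitle

\section{\bf Introduction}

This paper removes the angular smoothness hypothesis from the Polynomial Carleson theorem. Fix $m\geq 2$ and $d\geq1$, and let $\Q$ be the space of real polynomials on $\R^m$ of degree at most $d$, taken modulo constants. To a kernel $K$ we associate the operator
\beq\label{CK}
C_Kf(x):=\sup_{Q\in\Q}\ \sup_{0<a<b<\infty}\left|\int_{a<|x-y|<b}K(x,y)\,e^{iQ(y)}f(y)\,dy\right|.
\eeq
Stein conjectured (\cite{s2}, \cite{sw}) that such operators are bounded on $L^p$ for Calder\'on--Zygmund kernels, and this is known for H\"older continuous kernels. Without the modulations, however, Calder\'on and Zygmund \cite{cz} needed no smoothness on the unit sphere $\Sp\subset\R^m$. This suggests the following

\begin{question}
Let $\Omega\in L\log L(\Sp)$ have mean zero, and let
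\beq\label{hom}
K(x,y)=\Omega\Big(\frac{x-y}{|x-y|}\Big)\,|x-y|^{-m}.
\eeq
Is $C_K$ bounded on $L^p(\R^m)$ for $1<p<\infty$?
\end{question}

We answer it for a larger class of kernels. Let $0<\gamma\leq1$, and let $K$ and $\omega:\Sp\to[0,\infty)$ be Borel functions. Writing $\theta=\frac{x-y}{|x-y|}$, we assume:
\begin{itemize}
\item[(K1)] $|K(x,y)|\leq\omega(\theta)\,|x-y|^{-m}$;
\item[(K2)] if $x'-y'$ is a \emph{positive multiple} of $x-y$ and $|x-x'|+|y-y'|\leq\frac14|x-y|$, then
$$|K(x,y)-K(x',y')|\leq\omega(\theta)\,\frac{(|x-x'|+|y-y'|)^\gamma}{|x-y|^{m+\gamma}}\,;$$
\item[(K3)] the operators with kernels $K(x,y)\chi_{\{a<|x-y|<b\}}$, $0<a<b<\infty$, have norm at most $A$ on $L^2(\R^m)$.
\end{itemize}
Condition (K2) never compares two different directions $\theta$.

\begin{mainthm}
If $K$ satisfies {\rm(K1)--(K3)} and $1<p<\infty$, then
$$\|C_Kf\|_p\lesssim_{m,d,\gamma,p}\Big(1+A+\int_{\Sp}\omega\log(2+\omega)\Big)\|f\|_p\,.$$
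For a convolution kernel $K(x-y)$, one may replace {\rm(K3)} by the condition that $|\int_{a<|z|<b}K(z)\,dz|\leq A$ for all $0<a<b<\infty$.
\end{mainthm}

Recall that an atom on $\Sp$ is a function of mean zero, supported in a cap and bounded by the reciprocal of the measure of that cap. We write $H^1(\Sp)$ for the space of sums $\sum\lambda_ia_i$ of atoms with $\sum|\lambda_i|<\infty$, normed by the infimum of $\sum|\lambda_i|$. It contains every mean zero function in $L\log L(\Sp)$.

\begin{cor}
The answer to the Question is yes. More generally, if $K$ is given by \eqref{hom} with $\Omega\in H^1(\Sp)$, then $\|C_Kf\|_p\lesssim_{m,d,p}\|\Omega\|_{H^1}\|f\|_p$ for $1<p<\infty$.
\end{cor}

\begin{obs}
H\"older continuous Calder\'on--Zygmund kernels satisfy {\rm(K1)} and {\rm(K2)} with $\omega$ constant. Hence the Main Theorem contains the bounds on $\R^m$ proved in \cite{lie3} and \cite[Theorem 1.4]{zk}. In the Question, $L\log L$ cannot be replaced by an Orlicz class $\varphi(L)$ with $\varphi(t)=o(t\log t)$, even if one only allows $Q=0$; see \cite{wz}.
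\end{obs}

For $d=1$ and smooth kernels, the boundedness of maximally modulated singular integrals goes back to Carleson and Hunt (\cite{c1}, \cite{hu}) on the line and to Sj\"olin \cite{sj} in higher dimensions. Lie (\cite{lie1}, \cite{lie2}) treated all degrees on the line. Higher dimensions are due to Lie \cite{lie3} for $C^1$ convolution kernels and to Zorin-Kranich \cite{zk} for general H\"older kernels. The extension to metric spaces in \cite{bdjst} also requires H\"older continuity, in the variable $y$.

Rough homogeneous kernels were treated by Ding and Liu \cite{dl} for the phases of Stein and Wainger \cite{sw}. These phases have no linear term, so the operator has no modulation invariance. For odd $\Omega$, the method of rotations reduces the Question to the line. For even $\Omega$ the Corollary is, to our knowledge, new even when $d=1$, $p=2$ and $\Omega$ is bounded. The closest work in spirit is that of Becker (\cite{b1}, \cite{b2}) and of Hsu and Lie \cite{hl} on maximally modulated Radon transforms.

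We expand $K$ as a H\"older kernel plus a sum of pieces $H^j$, where $H^j$ oscillates at relative scale $2^{-j}$. The proof then has three ingredients:
\begin{enumerate}
\item a method of rotations in which lines are replaced by tubes. Together with the theorem of \cite{zk}, which we use as a black box, it gives $L^p$ bounds that are uniform in $j$ and involve only $\|\omega\|_1$;
\item a Van der Corput estimate for the product of two rough kernels with different centers. At a single scale it gives exponential decay in $j$, uniformly over all modulations;
\item a time-frequency argument in the style of Fefferman \cite{f}, which carries this decay over to the sum of all scales.
\end{enumerate}

\section{\bf Notations and tiles}

Implicit constants may depend on $m,d,\gamma$, and on $p$ where it appears. The letter $\ep$ denotes a number in $(0,1)$ that depends only on $m,d,\gamma$ and may decrease from one occurrence to the next. Balls are closed, $M$ is the Hardy--Littlewood maximal operator, and $\nu:=\dim\Q$. An integral operator and its kernel are denoted by the same letter. By continuity, suprema over $\Q$ may be restricted to a countable dense subset.

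Let $l(I)$ be the side length of a cube $I$, and let $I_s(x)$ be the dyadic cube of side $2^s$ containing $x$. Following \cite{lie3}, we measure polynomials by the \emph{geometric factor}
$$\Delta_I(Q):=l(I)\,\sup_I|\nabla Q|\,.$$
This is a norm on $\Q$, and
\beq\label{mono}
\Delta_J(Q)\leq\frac{l(J)}{l(I)}\,\Delta_I(Q)\qquad\text{if }J\subseteq I.
\eeq
A \emph{tile} is a pair $P=(I_P,Q_P)$ consisting of a dyadic cube and an element of $\Q$. We use freely that a polynomial of degree at most $d$ has comparable suprema on two balls or cubes of size $\approx r$ at distance $\lesssim r$. We also need two classical estimates.

\begin{lem}\label{SW}{\rm(\cite[Section 2]{sw}; for \eqref{sub} see also \cite{bg})}
Let $I$ be a cube, $Q\in\Q$ and $\delta>0$, and let $V\neq0$ be a real polynomial of degree at most $d$. Then
\beq\label{vdc}
\Big|\int_Ie^{iQ}\Big|\lesssim(1+\Delta_I(Q))^{-1/d}\,|I|\,,
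\eeq
\beq\label{sub}
|\{y\in I:\ |V(y)|\leq\delta\sup\nolimits_I|V|\}|\lesssim\delta^{1/d}\,|I|\,.
\eeq
\end{lem}

The one deep result that we quote is the following.

\begin{thm}\label{ZK}{\rm(Zorin-Kranich, \cite[Theorem 1.4]{zk})}
Suppose that $|K(x,y)|\leq|x-y|^{-m}$, that
$$|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\leq\frac{|x-x'|^\gamma}{|x-y|^{m+\gamma}}$$
for $|x-x'|<\frac12|x-y|$, and that {\rm(K3)} holds with $A=1$. Then $\|C_K\|_{p\to p}\leq C(m,d,\gamma,p)$ for $1<p<\infty$.
\end{thm}

For a family $H=(H_s)_{s\in\Z}$ of operators we set
$$\CC[H]f(x):=\sup_{Q\in\Q}\ \sup_{a\leq b}\Big|\sum_{s=a}^bH_s(e^{iQ}f)(x)\Big|\,.$$

\begin{dfn}{\rm[\textsf{Regular family}]}
A family of kernels $H=(H_s)$ is {\bf regular with constant $B$} if $H_s$ is supported in $\{2^{s-4}\leq|x-y|\leq2^s\}$, $|H_s|\leq B2^{-sm}$, and
$$|H_s(x,y)-H_s(x',y')|\leq B\,2^{-s(m+\gamma)}(|x-x'|+|y-y'|)^\gamma$$
for all $x,x',y,y'$. It is {\bf cancellative} if $\int H_s(x,y)\,dy=\int H_s(y,x)\,dy=0$ for all $s$ and $x$.
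\end{dfn}

\begin{lem}\label{reg}{\rm[\textsf{Bounds for regular families}]}
Let $H$ be regular with constant $B$. Suppose either that $\|\sum_{s=a}^bH_s\|_{2\to2}\lesssim B$ for all $a\leq b$, or that $H$ is cancellative. Then $\|\CC[H]\|_{p\to p}\lesssim B$ for $1<p<\infty$. In the cancellative case one also has
\beq\label{CS}
\|H_sH_{s'}^*\|_{2\to2}+\|H_s^*H_{s'}\|_{2\to2}\lesssim B^2\,2^{-\gamma|s-s'|}.
\eeq
\end{lem}

\begin{proof}
Let $H$ be cancellative and $s'\leq s$. The kernel of $H_sH_{s'}^*$ equals
$$\int(H_s(x,y)-H_s(x,z))\,\overline{H_{s'}(z,y)}\,dy=O\big(B^22^{-\gamma(s-s')}2^{-sm}\chi_{\{|x-z|\leq2^{s+1}\}}\big).$$
The other product is similar, so \eqref{CS} holds. The Cotlar--Stein lemma then bounds the partial sums of $H$ by $O(B)$.

In both cases, the kernel $\sum_sH_s$ satisfies the pointwise hypotheses of Theorem \ref{ZK} up to a factor $O(B)$. Applied to $f$, each of its truncations differs from a partial sum by $O(B\,Mf)$, and conversely. So Theorem \ref{ZK} gives the claim.
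\end{proof}

\section{\bf Discretization}

In this section we assume only (K1) and (K2), with $\omega\in L^1(\Sp)$. Choose a smooth $\psi\geq0$ supported in $[\frac18,\frac12]$ with $\sum_s\psi(2^{-s}r)=1$ for $r>0$, and put $K_s(x,y):=K(x,y)\psi(2^{-s}|x-y|)$. The maximal function
$$M_\omega f(x):=\sup_{r>0}\,r^{-m}\int_{|z|<r}\omega(z/|z|)\,|f(x-z)|\,dz$$
is dominated by a superposition of one-dimensional maximal functions, so $\|M_\omega\|_{p\to p}\lesssim\|\omega\|_1$. Truncations of $K$ and partial sums of $(K_s)$ differ by $O(M_\omega f)$. In particular,
\beq\label{trunc}
C_Kf\lesssim\CC[(K_s)]f+M_\omega f\,.
\eeq

Let $\phi\geq0$ be a smooth even function of integral one, supported in $B(0,2^{-6})$. Let $\Phi_k$ be convolution with $\phi_k:=2^{-km}\phi(2^{-k}\cdot)$. For $j\geq0$ define
\begin{align*}
R^j_s&:=(1-\Phi_{s-j})\,K_s\,(1-\Phi_{s-j})\,,\\
U^j_s&:=K_s-R^j_s=\Phi_{s-j}K_s+K_s\Phi_{s-j}-\Phi_{s-j}K_s\Phi_{s-j}\,,\\
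H^j_s&:=U^{j+1}_s-U^j_s=R^j_s-R^{j+1}_s\,.
\end{align*}
The two factors $1-\Phi$ make each family $H^j$ cancellative, whatever $K$ is. Since $R^j_s\to0$ strongly on $L^2$ as $j\to\infty$, for bounded compactly supported $f$ we have
\beq\label{expand}
\CC[(K_s)]f\leq\CC[U^0]f+\sum_{j\geq0}\CC[H^j]f\qquad\text{a.e.}
\eeq

\begin{lem}\label{rot}{\rm[\textsf{Rotations with tubes}]}
The family $U^0$ is regular with constant $O(\|\omega\|_1)$, and $H^j$ is regular with constant $O(2^{jm}\|\omega\|_1)$. Moreover, uniformly in $j\geq0$,
\beq\label{unif}
\|\CC[H^j]\|_{p\to p}\lesssim\|\omega\|_1\,,\qquad1<p<\infty.
\eeq
\end{lem}

\begin{proof}
In polar coordinates $K_s=\int_{\Sp}K_{s,\theta}\,d\theta$, where
$$K_{s,\theta}f(x):=\int_\R k_{s,\theta}(x,r)f(x-r\theta)\,dr$$
and $k_{s,\theta}(x,r):=r^{m-1}K_s(x,x-r\theta)\chi_{\{r>0\}}$. Define $U^j_{s,\theta}$ and $H^j_{s,\theta}$ as above, with $K_{s,\theta}$ in place of $K_s$. Let $L$ be the linear map that fixes $\theta$ and multiplies $\theta^\perp$ by $2^{-j}$. For an operator $T$ write $\widetilde Tf:=(T(f\circ L^{-1}))\circ L$.

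We claim that for $i\in\{j,j+1\}$ the family $(\widetilde U^i_{s,\theta})_s$ is regular with constant $O(\omega(\theta))$. By rotation and dilation we may take $\theta=e_1$ and $s=0$. Write $x=(x_1,\bar x)$. By (K1) and (K2), $k_{0,\theta}$ has $C^\gamma(\R^m\times\R)$ norm $O(\omega(\theta))$ and is supported in $\frac18\leq r\leq\frac12$. As $L$ is a contraction, the same holds for $k(x,r):=k_{0,\theta}(Lx,r)$, and
$$\widetilde K_{0,\theta}f(x)=\int k(x,r)f(x-re_1)\,dr\,.$$
The operator $\widetilde\Phi_{-i}$ is convolution with $2^j\phi_{j-i}(2^jx_1,\bar x)$, a probability density supported in $B(0,2^{-6})$. Put $r_t:=x_1-y_1-2^{-j}t$. Then $\widetilde K_{0,\theta}\widetilde\Phi_{-i}$ and $\widetilde\Phi_{-i}\widetilde K_{0,\theta}$ have the respective kernels
$$\int k(x,r_t)\,\phi_{j-i}(t,\bar x-\bar y)\,dt\,,\qquad\int k(y+r_te_1,r_t)\,\phi_{j-i}(t,\bar x-\bar y)\,dt\,.$$
Both have $C^\gamma$ norm $O(\omega(\theta))$ in $(x,y)$. The kernel of $\widetilde\Phi_{-i}\widetilde K_{0,\theta}\widetilde\Phi_{-i}$ is an average of translates in $x$ of the first one. All three vanish unless $x-y$ is within $2^{-5}$ of $[\frac18,\frac12]e_1$. This proves the claim.

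For $j=0$ the map $L$ is the identity, and integration in $\theta$ gives the statement about $U^0$. For every $j$, the family $(\widetilde H^j_{s,\theta})_s$ is cancellative and regular with constant $O(\omega(\theta))$. Since $\Q$ is invariant under composition with $L$, Lemma \ref{reg} gives
$$\|\CC[(H^j_{s,\theta})_s]\|_{p\to p}=\|\CC[(\widetilde H^j_{s,\theta})_s]\|_{p\to p}\lesssim\omega(\theta)\,.$$
Minkowski's inequality now yields \eqref{unif}. Finally, the regularity of $H^j$ follows from $H^j_{s,\theta}(x,y)=2^{j(m-1)}\widetilde H^j_{s,\theta}(L^{-1}x,L^{-1}y)$; its support condition is immediate from the definition.
\end{proof}

\section{\bf Quantifying the interactions between rough kernels}

We call a function $F$ on $\R^m$ \emph{adapted to the center $a$} if $|F|\leq1$ and
$$|F(a+r\theta)-F(a+r'\theta)|\leq|r-r'|^\gamma\qquad\text{for all }\theta\in\Sp,\ r,r'>0.$$

\subsection{A Van der Corput estimate with two centers}

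\begin{lem}\label{two}{\rm[\textsf{Large phases}]}
Let $0<|a-b|\leq4$. Let $F_1$ be adapted to $a$ and supported in $B(a,1)$, and let $F_2$ be adapted to $b$. For $Q\in\Q$ put $\lambda:=\sup_{B(a,1)}|\nabla Q|$. Then
\beq\label{twoest}
\Big|\int F_1F_2\,e^{iQ}\Big|\lesssim|a-b|^{-1}(1+\lambda)^{-\ep}.
\eeq
In particular, taking $F_2=1$ and $|a-b|=1$,
\beq\label{oneest}
\Big|\int F_1\,e^{iQ}\Big|\lesssim(1+\lambda)^{-\ep}.
\eeq
\end{lem}

\begin{proof}
We may assume that $\lambda\geq1$, $a=0$ and $b=\ell e_1$ with $\ell>0$. We will show that for some $C=C(m,d)\geq1$ and all $0<\kappa\leq\min(1,\ell)$,
\beq\label{kap}
\Big|\int F_1F_2\,e^{iQ}\Big|\lesssim\kappa^{1/d}+\kappa^{-C}\lambda^{-\gamma/10}.
\eeq
To deduce \eqref{twoest}, take $\kappa=\lambda^{-\gamma/(20C)}$. If this number exceeds $\ell$, then \eqref{twoest} follows from the trivial bound. In proving \eqref{kap} we let $C$ increase from line to line. We may assume that $\delta:=\lambda^{-2/5}\leq\kappa/4$, since otherwise \eqref{kap} is trivial.

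\smallskip
\noindent\textsf{Coordinates.} Write $y=(y_1,\rho\zeta)$, with $\rho>0$ and $\zeta$ a unit vector in $\R^{m-1}$. Put $u=y_1/\rho$ and $v=(y_1-\ell)/\rho$. Then $(u,v)$ ranges over $\{u>v\}$, $\rho=\ell/(u-v)$, and
$$y=y_\zeta(u,v):=\frac{\ell\,(u,\zeta)}{u-v}=b+\frac{\ell\,(v,\zeta)}{u-v}\,,\qquad dy=\frac{\ell^m}{(u-v)^{m+1}}\,du\,dv\,d\zeta\,.$$
Varying $v$ moves $y$ along a ray from $a$, and varying $u$ moves it along a ray from $b$. Let $X_c:=(y-c)\cdot\nabla$ and $\Psi:=Q\circ y_\zeta$. Since $\partial_vy_\zeta=y/(u-v)$ and $\partial_uy_\zeta=-(y-b)/(u-v)$, we get
\beq\label{mixed}
\partial_u\partial_v\Psi=-(\rho/\ell)^2\,V(y)\,,\qquad V:=(1+X_a)X_bQ\,.
\eeq
The operator $X_c$ multiplies a homogeneous polynomial of degree $k$ in $y-c$ by $k$. Thus $X_b$ annihilates only the constants, and $1+X_a$ is invertible on polynomials of degree at most $d$. Translations by vectors of length at most $4$ are uniformly bounded on this space. Therefore $\sup_{B(0,1)}|V|\approx\lambda$. By \eqref{sub}, the set
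$$Y:=\{y\in B(0,1):\ \rho\geq\kappa,\ |V(y)|\geq\kappa\lambda\}$$
satisfies $|B(0,1)\setminus Y|\lesssim\kappa^{1/d}$.

\smallskip
\noindent\textsf{Localization.} Partition the $(u,v)$ plane into squares of side $\delta$. For each $\zeta$, keep the squares that contain a point $(u_0,v_0)$ with $u_0>v_0$ and $y_\zeta(u_0,v_0)\in Y$. The discarded part of the integral is $O(\kappa^{1/d})$.

At such a point $|u_0|,|v_0|\leq5/\kappa$ and $u_0-v_0\geq\kappa$. So at most $O(\kappa^{-2}\delta^{-2})$ squares are kept, and $u-v\geq\kappa/2$ on each of them. On a kept square, $y_\zeta$ and the Jacobian are $O(\kappa^{-C})$, together with their derivatives of order at most three. The third derivatives of $\Psi$ are $O(\kappa^{-C}\lambda)$. Hence the Jacobian is constant up to an error $O(\kappa^{-C}\delta)$, and
\begin{align*}
F_1(y_\zeta(u,v))&=F_1(y_\zeta(u,v_0))+O(\kappa^{-C}\delta^\gamma)\,,\\
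F_2(y_\zeta(u,v))&=F_2(y_\zeta(u_0,v))+O(\kappa^{-C}\delta^\gamma)\,,\\
\Psi(u,v)&=\Psi(u,v_0)+\Psi(u_0,v)-\Psi(u_0,v_0)\\
&\qquad+\beta\,(u-u_0)(v-v_0)+O(\kappa^{-C}\lambda\delta^3)\,.
\end{align*}
Here $\beta=\partial_u\partial_v\Psi(u_0,v_0)$, and $|\beta|\gtrsim\kappa^3\lambda$ by \eqref{mixed}. Plancherel's theorem gives
$$\Big|\iint g_1(u)g_2(v)e^{i\beta uv}\,du\,dv\Big|\lesssim|\beta|^{-1/2}\|g_1\|_2\|g_2\|_2\,.$$
So each kept square contributes at most a constant times
$$\kappa^{-C}\delta^2\big(\delta^\gamma+\lambda\delta^3+\delta^{-1}\lambda^{-1/2}\big)\lesssim\kappa^{-C}\delta^2\lambda^{-\gamma/10}.$$
Summing over the squares and integrating in $\zeta$, we obtain \eqref{kap}.
\end{proof}

\subsection{Averaging over the second center}

When the phase is small we use the oscillation of the kernel itself. Let $\mu_j$ be the even measure with $\mu_j*f=(1-\Phi_{-j})f$. It has total variation $2$ and is supported in $B(0,2^{-6})$.

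\begin{lem}\label{avg}{\rm[\textsf{Small phases}]}
Let $|F|\leq\chi_{B(a,1)}$. For each $b$ let $G_b$ be adapted to $b$, with $G_b(y)$ jointly measurable. Then
$$\int_{|b-a|\leq4}\Big|\int(\mu_j*F)\,G_b\Big|\,db\lesssim2^{-\gamma j/3}.$$
\end{lem}

\begin{proof}
Put $F':=\mu_j*F$ and $\delta:=2^{-j/3}$. For $0\leq t\leq\delta$, substitute $y+t(y-b)$ for $y$ in the inner integral. The new integrand is supported in $|y-b|\leq6$. The Jacobian is $1+O(\delta)$, and $G_b$ changes by $O(\delta^\gamma)$. Averaging in $t$ gives
$$\Big|\int F'G_b\Big|\lesssim\delta^\gamma+\int_{|y-b|\leq6}\Big|\frac1\delta\int_0^\delta F'(y+t(y-b))\,dt\Big|\,dy\,.$$
Integrate the last term over $|b-a|\leq4$ and replace the variable $b$ by $z=y-b$. By Cauchy--Schwarz and Plancherel in $y$, the square of the result is
$$\lesssim\int|\widehat{F'}(\xi)|^2\int_{|z|\leq6}\frac{dz}{(1+\delta|z\cdot\xi|)^2}\,d\xi\lesssim\int|\widehat F(\xi)|^2\,\frac{|\widehat{\mu_j}(\xi)|^2}{\delta|\xi|}\,d\xi\lesssim\frac{2^{-j}}\delta=\delta^2,$$
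because $|\widehat{\mu_j}(\xi)|^2\lesssim2^{-j}|\xi|$.
\end{proof}

\subsection{Control over a single scale}

\begin{lem}\label{single}{\rm[\textsf{Single scale decay}]}
Assume {\rm(K1)} and {\rm(K2)} with $\omega\leq1$. Then for all $s\in\Z$ and $j\geq0$,
\beq\label{s1}
\sup_x\,\sup_{Q\in\Q}|H^j_s(e^{iQ})(x)|\lesssim2^{-\ep j},
\eeq
\beq\label{s2}
\Big\|\sup_{Q\in\Q}|H^j_s(e^{iQ}f)|\Big\|_2\lesssim2^{-\ep j}\|f\|_2\,.
\eeq
\end{lem}

\begin{proof}
By dilation we take $s=0$. It suffices to prove both bounds for $R^j_0$. Since $|R^j_0g|\leq|\mu_j|*|K_0(1-\Phi_{-j})g|$, it even suffices to prove them for $K_0(1-\Phi_{-j})$. The kernel of this operator is $F_x'(y)$, where
$$F_x:=K_0(x,\cdot)\,,\qquad F'_x:=\mu_j*F_x=\int F_x(\cdot-h)\,d\mu_j(h)\,.$$
Up to a constant factor, $F_x(\cdot-h)$ is adapted to $x+h$. It is supported in $B(x+h,\frac12)$.

Let $\lambda=\sup_{B(x,1)}|\nabla Q|$. The integral $\int F'_xe^{iQ}=\int F_x\,(\mu_j*e^{iQ})$ is $O(2^{-j}\lambda)$. By \eqref{oneest} it is also $O((1+\lambda)^{-\ep})$. Together these bounds give \eqref{s1}.

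For \eqref{s2}, linearize the supremum by a measurable choice $x\mapsto Q_x$. The resulting operator, composed with its adjoint, has the Hermitian kernel
$$\Gamma(x,z)=\int F'_x\,\overline{F'_z}\,e^{i(Q_x-Q_z)},$$
which vanishes for $|x-z|>2$. By Schur's test, it is enough to show that $\int|\Gamma(x,z)|\,dz\lesssim2^{-\ep j}$ for each $x$. Put $\lambda(z):=\sup_{B(x,1)}|\nabla(Q_x-Q_z)|$ and $\lambda_0:=2^{\gamma j/6}$.

If $\lambda(z)>\lambda_0$, expand both $F'_x$ and $F'_z$ into translates. Lemma \ref{two} gives
$$|\Gamma(x,z)|\lesssim\lambda_0^{-\ep}\iint|x+h-z-h'|^{-1}\,d|\mu_j|(h)\,d|\mu_j|(h')\,.$$
As $m\geq2$, the integral of the right side over $|z-x|\leq2$ is $O(\lambda_0^{-\ep})$.

If $\lambda(z)\leq\lambda_0$ and $|z-x|\leq 2$, expand only $F_z'$. The function $\overline{F_z(\cdot-h)}\,e^{i(Q_x-Q_z)}$ is $O(\lambda_0)$ times a function adapted to $b=z+h$. For each fixed $h$ we apply Lemma \ref{avg}, taking $G_b=0$ for the remaining $b$. These $z$ therefore contribute $O(\lambda_02^{-\gamma j/3})=O(\lambda_0^{-1})$.
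\end{proof}

\section{\bf The proof of the main theorem}

\subsection{Main Proposition}

The following estimate supplies the decay that is missing from \eqref{unif}.

\begin{mainprop}
Assume {\rm(K1)} and {\rm(K2)} with $\omega\leq1$. Then for all $j\geq0$,
$$\|\CC[H^j]f\|_{L^{2,\infty}}\lesssim2^{-\ep j}\|f\|_2\,.$$
\end{mainprop}

We first show that it implies the results of the Introduction.

\begin{proof}[Proof of the Main Theorem]
For $f\in L^p$ and almost every $x$, all the integrals in \eqref{CK} converge absolutely. By truncation and Fatou's lemma, we may take $f$ bounded with compact support.

If $\omega\leq1$, Marcinkiewicz interpolation between the Main Proposition and \eqref{unif} gives $\|\CC[H^j]\|_{p\to p}\lesssim2^{-\ep_pj}$ for each $p\neq2$, with $\ep_p>0$. A second interpolation gives the same for $p=2$.

For general $\omega$, let $\Sp_0:=\{\omega<2\}$ and $\Sp_k:=\{2^k\leq\omega<2^{k+1}\}$ for $k\geq1$. The kernel $K\chi_{\Sp_k}(\theta)$ satisfies (K1) and (K2) with $\omega\chi_{\Sp_k}$ in place of $\omega$, and $H^j$ depends linearly on $K$. Splitting the sum in $j$ at $2k/\ep_p$, we get
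\begin{align*}
\sum_{j\geq0}\|\CC[H^j]\|_{p\to p}&\lesssim\sum_{k,j\geq0}\min\Big(\int_{\Sp_k}\omega\,,\ 2^{k-\ep_pj}\Big)\\
&\lesssim\sum_{k\geq0}\Big((k+1)\int_{\Sp_k}\omega+2^{-k}\Big)\lesssim1+\int_{\Sp}\omega\log(2+\omega)=:A'.
\end{align*}

By (K3), the partial sums of $(K_s)$ have $L^2$ norm $O(A+\|\omega\|_1)$. Since $U^0_s=K_s-\sum_jH^j_s$, the partial sums of $U^0$ have $L^2$ norm $O(A+A')$. Lemmas \ref{reg} and \ref{rot} give $\|\CC[U^0]\|_{p\to p}\lesssim A+A'$. The theorem now follows from \eqref{trunc} and \eqref{expand}.

Condition (K3) was used only to bound the partial sums of $U^0$. In the convolution case, $U^0_s$ is convolution with a function $u_s$ satisfying $\int u_s=\int K_s$. Regularity gives
$$\Big|\widehat{u_s}(\xi)-\int K_s\Big|\lesssim\|\omega\|_1|2^s\xi|\,,\qquad|\widehat{u_s}(\xi)|\lesssim\|\omega\|_1|2^s\xi|^{-\gamma}.$$
Use the first bound when $|2^s\xi|\leq1$ and the second otherwise. The cancellation hypothesis then yields $|\sum_{s=a}^b\widehat{u_s}|\lesssim A+\|\omega\|_1$, as needed.
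\end{proof}

\begin{proof}[Proof of the Corollary]
It suffices to prove a uniform bound when $\Omega$ is an atom supported in a cap $\{|\theta-e_1|<\rho\}$. If $\rho>\frac12$, then $|\Omega|\lesssim1$ and the Main Theorem applies. Otherwise put $L:=\operatorname{diag}(1,\rho,\dots,\rho)$ and $\widetilde K(z):=\rho^{m-1}K(Lz)$, where $K(z)=\Omega(z/|z|)|z|^{-m}$.

On the support of $\widetilde K$ we have $|Lz|\leq|z|\leq2|Lz|$. So $\widetilde K$ is homogeneous of degree $-m$ with $|\widetilde K(z)|\lesssim|z|^{-m}$. Its truncations to $a<|Lz|<b$ and to $a<|z|<b$ differ only where $|z|\approx a$ or $|z|\approx b$. The former truncation has integral zero, so the latter has integral $O(1)$. Thus the Main Theorem applies to $\widetilde K$ with uniform constants. The same comparison of truncations gives
$$(C_Kf)\circ L\lesssim C_{\widetilde K}(f\circ L)+M(f\circ L)\,,$$
which finishes the proof.
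\end{proof}

\subsection{Partitioning $\P$}

We turn to the Main Proposition. From now on $\omega\leq1$, $j$ is fixed, $H:=H^j$ and $N:=2^{m(j+1)}$. We use only the following properties:
\begin{itemize}
\item $H$ is cancellative and regular with constant $O(N)$;
\item $|H_s|\lesssim2^{-sm}$, which is immediate from the definition;
\item \eqref{s1} and \eqref{s2} hold, with $N^{-\ep}$ in place of $2^{-\ep j}$.
\end{itemize}

\begin{obs}\label{sepsc}
Let $D$ be the least even integer with $2^{\gamma D/2}\geq N^2$. The properties above persist if some of the $H_s$ are replaced by zero. At the cost of a factor $D\lesssim\log N$, we may therefore assume that $H_s=0$ for all $s$ outside one residue class modulo $D$. By monotone convergence, we may also assume that $H_s=0$ for $|s|>s_0$, provided that our bounds do not depend on $s_0$.
\end{obs}

Linearize $\CC[H]$ by choosing polynomials $Q_x\in\Q$ and intervals of integers $S(x)\subseteq[-s_0,s_0]$ that are measurable in $x$ and take finitely many values. For a measurable choice of sets of scales $\Sigma(x)$, put
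$$T_\Sigma f(x):=\sum_{s\in\Sigma(x)}H_s(e^{iQ_x}f)(x)\,.$$
Fix a bounded set $G$ of positive measure. We will find $G'\subseteq G$ with $|G'|\geq\frac12|G|$ and
\beq\label{goal}
\int_{G'}|T_Sf|\lesssim N^{-\ep}\,|G|^{1/2}\|f\|_2\,.
\eeq
Applied to bounded subsets $G$ of $\{|T_Sf|>\alpha\}$, this proves the Main Proposition.

Let $P_s(x):=(I_s(x),Q_x)$, and let $\P$ be the finite set of tiles $P_s(x)$ with $x\in G$ and $|s|\leq s_0$. For $P\in\P$ put
$$E(P):=\{x\in G\cap I_P:\ \Delta_{I_P}(Q_x-Q_P)\leq1\}\,.$$
After removing from $G$ the null level sets of $x\mapsto P_{-s_0}(x)$, we have $|E(P)|>0$ for all $P\in\P$. Call $P$ \emph{$n$-dense} if $|E(P)|>2^{-n}|I_P|$.

Fix an integer $n_0\geq10m$ with $2^{n_0}\geq N$. It will be chosen later, and no constant depends on it. For $n\geq n_0$, run through the $n$-dense tiles in order of decreasing $l(I_P)$. Keep a tile if its set $E(P)$ is disjoint from those of the tiles already kept. The resulting family $\MM_n$ satisfies
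\beq\label{pack}
\sum_{P'\in\MM_n}|I_{P'}|\leq2^n|G|\,.
\eeq
If $P$ is $n$-dense, then $E(P)$ meets $E(P')$ for some $P'\in\MM_n$ with $l(I_{P'})\geq l(I_P)$. By \eqref{mono}, this tile satisfies
\beq\label{cover}
I_P\subseteq I_{P'}\qquad\text{and}\qquad\Delta_{I_P}(Q_P-Q_{P'})\leq2\,.
\eeq

\begin{dfn}{\rm[\textsf{Level of a tile}]}
An {\bf $n$-witness} for $P\in\P$ is a tile $P'\in\MM_n$ with $I_P\subseteq I_{P'}$ and $\Delta_{I_P}(Q_P-Q_{P'})\leq2^n$. The {\bf level} of $P$ is the least $n\geq n_0$ for which $P$ has an $n$-witness. The set of tiles of level $n$ is denoted by $\P_n$.
\end{dfn}

By \eqref{cover}, $\P=\bigcup_{n\geq n_0}\P_n$. For $x\in G$ let
$$S_n(x):=\{s\in S(x):\ P_s(x)\in\P_n\}\,,$$
and let $S_n(x):=\emptyset$ for $x\notin G$. An $n$-witness for $P_s(x)$ is also one for $P_{s'}(x)$ when $s'\leq s$. So the level of $P_s(x)$ is nondecreasing in $s$, and $S_n(x)$ is an interval.

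\subsection{Reduction of the main proposition}

A \emph{selection of level $n$} is a measurable choice of subsets $\Sigma(x)\subseteq S_n(x)$. It is \emph{sparse} if each $\Sigma(x)$ has at most one element. Put $C_1:=\lceil80d/\gamma\rceil$ and, when $n$ is fixed,
$$\Lambda:=2^{C_1n}.$$

\begin{dfn}{\rm[\textsf{Forest}]}
A selection $\Sigma$ of level $n$ is a {\bf forest} if each $\Sigma(x)$ is an interval and the following holds. The set $\{x:\Sigma(x)\neq\emptyset\}$ is partitioned into finitely many nonempty measurable sets $E_t$, and there are dyadic cubes $I_t$ and polynomials $Q_t\in\Q$ such that:
\begin{itemize}
\item[(F1)] if $x\in E_t$ and $s\in\Sigma(x)$, then $\Delta_{I_s(x)}(Q_x-Q_t)\leq\Lambda^{-1}$ and $I_s(x)\cup B(x,2^s)\subseteq I_t$;
\item[(F2)] if $x\in E_t$, $s\in\Sigma(x)$, $t'\neq t$ and $I_s(x)\subseteq I_{t'}$, then $\Delta_{I_s(x)}(Q_t-Q_{t'})>\Lambda$;
\item[(F3)] $\sum_t\chi_{I_t}\leq2^{2n}$ and $\sum_t|I_t|\leq2^n|G|$.
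\end{itemize}
The indices $t$ are called the {\bf trees} of the forest.
\end{dfn}

\begin{lem}\label{dec}{\rm[\textsf{Forest decomposition}]}
For each $n\geq n_0$ there is a set $Z_n$ with $|Z_n|\leq2^{1-n}|G|$ outside which $S_n$ is the disjoint union of $O(n^2)$ sparse selections and $O(n)$ forests.
\end{lem}

\begin{proof}
\textsf{Clusters.} For a dyadic cube $I$ with $2^{-s_0}\leq l(I)\leq2^{s_0}$, let $\MM(I):=\{P\in\MM_n:I\subseteq I_P\}$. We only consider cubes with $1\leq\#\MM(I)\leq2^{2n}$. Join $P,P'\in\MM(I)$ by an edge if $\Delta_I(Q_P-Q_{P'})\leq\Lambda$. The connected components of this graph are the \emph{clusters} of $I$.

A \emph{node} is a pair $(I,c)$ with $c$ a cluster of $I$. Its \emph{rank} is the integer $k\in[0,2n]$ with $2^k\leq\#c<2^{k+1}$. Write $(J,c')\preceq(I,c)$ if $J\subseteq I$ and $c\subseteq c'$. If $J\subseteq I$, then by \eqref{mono} each cluster of $I$ lies in a single cluster of $J$. Hence two nodes are comparable as soon as their cubes intersect and their clusters intersect.

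\smallskip
\noindent\textsf{Tops.} Fix $k$, and let $t=(I_t,c_t)$ range over the nodes that are maximal among those of rank $k$. Let $Q_t$ be the polynomial of some tile in $c_t$. By maximality, if $t\neq t'$ and $I_t\cap I_{t'}\neq\emptyset$, then $c_t\cap c_{t'}=\emptyset$. This has three consequences.

First, (F3) holds. Indeed, for a given point $y$, the clusters $c_t$ with $y\in I_t$ are disjoint subsets of $\MM(I)$, where $I$ is the smallest of these cubes. So $\sum_t\chi_{I_t}\leq\min(2^{2n},\sum_{P\in\MM_n}\chi_{I_P})$, and \eqref{pack} applies.

Second, a node $(J,c)$ of rank $k$ lies below exactly one $t$. Otherwise $c$ would contain two disjoint sets with at least $2^k$ elements each.

Third, if $(J,c)\preceq t$ has rank $k$, $t'\neq t$ and $J\subseteq I_{t'}$, then $c_{t'}$ lies in a cluster of $J$ other than $c$. Consequently
\beq\label{sepn}
\Delta_J(Q_t-Q_{t'})>\Lambda\,.
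\eeq

\smallskip
\noindent\textsf{The exceptional set.} Let $Z_n$ be the union of $\{\sum_{P\in\MM_n}\chi_{I_P}>2^{2n}\}$ and of the sets $\{x\in I_t:\operatorname{dist}(x,\partial I_t)\leq\Lambda^{-3}l(I_t)\}$, over all $k$ and $t$. By \eqref{pack} and (F3),
$$|Z_n|\leq\big(2^{-n}+2m(2n+1)2^n\Lambda^{-3}\big)|G|\leq2^{1-n}|G|\,.$$

\smallskip
\noindent\textsf{The selections.} Let $x\notin Z_n$ with $S_n(x)\neq\emptyset$. Take the first $n$-witness, in some fixed order, for the tile $P_{\max S_n(x)}(x)$. It is a witness for $P_s(x)$ for every $s\in S_n(x)$. Since $\#\MM(I_s(x))\leq2^{2n}$, it belongs to a cluster $c_s(x)$ of $I_s(x)$.

The nodes $(I_s(x),c_s(x))$ increase with $s$, so their rank is nonincreasing. The scales for which the rank is $k$ thus form an interval $S_{n,k}(x)$, and the corresponding nodes all lie below the same top $t=t(x)$. The cluster $c_s(x)$ contains both $c_t$ and the witness. Therefore
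\beq\label{near}
\Delta_{I_s(x)}(Q_x-Q_t)\leq2^n+2^{2n}\Lambda\leq\Lambda^2,\qquad s\in S_{n,k}(x).
\eeq

Remove the $3C_1n$ largest elements of $S_{n,k}(x)$, or all of them if there are fewer. The removed scales form $3C_1n$ sparse selections. Let $\Sigma(x)$ be the remaining interval, with $\Sigma=\emptyset$ on $Z_n$. Put $E_t:=\{x:\Sigma(x)\neq\emptyset,\ t(x)=t\}$ and discard the tops with $E_t=\emptyset$.

If $x\in E_t$ and $s\in\Sigma(x)$, then $s+3C_1n\in S_{n,k}(x)$. Hence $2^s\leq\Lambda^{-3}l(I_t)$, and \eqref{near} and \eqref{mono} give $\Delta_{I_s(x)}(Q_x-Q_t)\leq\Lambda^{-1}$. As $x\notin Z_n$, (F1) follows. Condition (F2) is \eqref{sepn}. So each $k$ yields one forest and $O(n)$ sparse selections.
\end{proof}

In the next two statements, $\eta\in(0,1)$ is a sufficiently small number depending only on $m,d,\gamma$, and
$$\beta_{n_0}:=N^{-\eta},\qquad\beta_n:=N\,2^{-\eta n}\quad(n>n_0).$$

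\begin{prop}\label{p1}{\rm[\textsf{Control over a sparse selection}]}
If $\Sigma$ is a sparse selection of level $n$, then $\|T_\Sigma f\|_1\lesssim\beta_n|G|^{1/2}\|f\|_2$.
\end{prop}

\begin{prop}\label{p2}{\rm[\textsf{Control over a forest}]}
If $\Sigma$ is a forest of level $n$, then $\|T_\Sigma f\|_1\lesssim\beta_n|G|^{1/2}\|f\|_2$.
\end{prop}

Granting these, let $G':=G\setminus\bigcup_{n\geq n_0}Z_n$. Then $|G'|\geq\frac12|G|$, and Lemma \ref{dec} gives
$$\int_{G'}|T_Sf|\lesssim\Big(n_0^2N^{-\eta}+N\sum_{n>n_0}n^22^{-\eta n}\Big)|G|^{1/2}\|f\|_2\,.$$
The choice $n_0=10m+\lceil4\eta^{-1}\log_2N\rceil$ yields \eqref{goal}.

\section{\bf The proofs of Propositions 1 and 2}

At level $n_0$ the gain comes from Lemma \ref{single}. At the higher levels it comes from the following estimate.

\begin{lem}\label{thin}{\rm[\textsf{Tiles of high level occupy thin sets}]}
Let $n>n_0$, $Q\in\Q$ and $1\leq\lambda\leq2^{n-3}$. Let $X\subseteq G$ be measurable. Suppose that to each $x\in X$ is assigned a cube $I(x)=I_{s(x)}(x)$, with $s(x)\in S_n(x)$ and $\Delta_{I(x)}(Q_x-Q)\leq\lambda$. Then
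$$|X|\lesssim\lambda^\nu\,2^{-n}\,\Big|\bigcup_{x\in X}I(x)\Big|\,.$$
\end{lem}

\begin{proof}
Call a dyadic cube \emph{marked} if it contains some $I(x)$. For $z\in X$ let $J(z)\subseteq I(z)$ be the smallest marked cube containing $z$, and let $\mathcal J$ be the set of these cubes. Each $J\in\mathcal J$ has an unmarked child. Unmarked children of distinct marked cubes are disjoint, so
$$\sum_{J\in\mathcal J}|J|\leq2^m\Big|\bigcup_{x\in X}I(x)\Big|\,.$$
By \eqref{mono}, $X$ is covered by the sets $X_J:=\{z\in G\cap J:\Delta_J(Q_z-Q)\leq\lambda\}$, $J\in\mathcal J$. It remains to show that $|X_J|\lesssim\lambda^\nu2^{-n}|J|$.

Take a maximal $1$-separated subset of $\{Q_z:z\in X_J\}$ in the norm $\Delta_J$. This covers $X_J$ by at most $(2\lambda+1)^\nu$ sets $E(P)$, where $P\in\P$, $I_P=J$ and $\Delta_J(Q_P-Q)\leq\lambda$. Suppose that one of these tiles were $(n-1)$-dense. Choose $P'\in\MM_{n-1}$ as in \eqref{cover}, and $x\in X$ with $I(x)\subseteq J$. Then
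$$\Delta_{I(x)}(Q_x-Q_{P'})\leq2\lambda+2\leq2^{n-1}.$$
So $P'$ is an $(n-1)$-witness for $P_{s(x)}(x)\in\P_n$, a contradiction. Hence each of these tiles has $|E(P)|\leq2^{1-n}|J|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Let $X:=\{x:\Sigma(x)\neq\emptyset\}$, and write $\Sigma(x)=\{s(x)\}$ and $I(x)=I_{s(x)}(x)$ on $X$. By duality we must show that $\|T_\Sigma^*g\|_2^2\lesssim\beta_n^2|G|$ whenever $|g|\leq\chi_X$. On $X\times X$, the kernel of $T_\Sigma T_\Sigma^*$ is
$$\Gamma(x,z)=\int H_{s(x)}(x,y)\,\overline{H_{s(z)}(z,y)}\,e^{i(Q_x-Q_z)(y)}\,dy\,.$$
By symmetry we consider only $s(z)\leq s(x)$. Then $\Gamma(x,z)=0$ unless $|x-z|\leq2^{s(x)+1}$.

\smallskip
\noindent\textsf{Case $n=n_0$.} By \eqref{s2}, the pairs with $s(z)=s(x)$ contribute
$$\sum_s\|T_\Sigma^*(g\chi_{\{s(\cdot)=s\}})\|_2^2\lesssim N^{-\ep}|G|\,.$$
For the other pairs we may assume that $s(z)\leq s(x)-D$, by Observation \ref{sepsc}. Replace $H_{s(x)}(x,y)$ by $H_{s(x)}(x,z)$ and use \eqref{s1}. This gives
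$$|\Gamma(x,z)|\lesssim(N^{-\ep}+N2^{-\gamma D})\,2^{-s(x)m}.$$
Integrating first in $z$ and then in $x$, we again obtain $O(N^{-\ep}|G|)$.

\smallskip
\noindent\textsf{Case $n>n_0$.} After the substitution $y=z+2^{s(z)}w$, the amplitude in $\Gamma$ is supported in $|w|\leq1$ and has $C^\gamma$ norm $O(N2^{-s(x)m})$. So \eqref{oneest} gives
$$|\Gamma(x,z)|\lesssim N2^{-s(x)m}\big(1+\Delta_{I(z)}(Q_x-Q_z)\big)^{-\ep}.$$
Fix $x$ and let $\lambda:=2^{n/(2\nu)}$. By Lemma \ref{thin} with $Q=Q_x$, the relevant points $z$ with $\Delta_{I(z)}(Q_x-Q_z)\leq\lambda$ form a set of measure $O(2^{-n/2}2^{s(x)m})$. Therefore $\|T_\Sigma^*g\|_2^2\lesssim N(2^{-n/2}+\lambda^{-\ep})|G|$, which suffices.
\end{proof}

Now fix a forest $\Sigma$ of level $n$. To each tree we associate the unmodulated operator
$$V_tf(x):=\chi_{E_t}(x)\sum_{s\in\Sigma(x)}H_sf(x)\,.$$

\begin{lem}\label{tree}{\rm[\textsf{Single tree estimate}]}
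We have $\|V_t\|_{2\to2}\lesssim\beta_n$.
\end{lem}

\begin{proof}
Let $H^\sharp f:=\sup_{a\leq b}|\sum_{s=a}^bH_sf|$. We first show that
\beq\label{sharp}
\|H^\sharp\|_{2\to2}\lesssim N^{-\ep}.
\eeq
By \eqref{s2}, \eqref{CS}, Observation \ref{sepsc} and the Cotlar--Stein lemma,
$$\Big\|\sum_sH_s\Big\|_{2\to2}\lesssim N^{-\ep}+N2^{-\gamma D/2}\lesssim N^{-\ep}.$$
Let $a$ belong to our residue class, and put $k:=a-D/2$. For $s\geq a$, regularity gives $|(1-\Phi_k)H_sf|\lesssim N2^{-\gamma(s-k)}Mf$. For $s\leq a-D$, cancellation in the first variable gives $|\Phi_kH_sf|\lesssim2^{s-k}Mf$. Hence
$$\sum_{s\geq a}H_sf=\Phi_k\Big(\sum_sH_sf\Big)+O(N^{-1}Mf)\,.$$
Thus $H^\sharp f\lesssim M(\sum_sH_sf)+N^{-1}Mf$, which proves \eqref{sharp}. Since $|V_tf|\leq H^\sharp f$, this settles the case $n=n_0$.

Let $n>n_0$. For $x\in E_t$ put $s(x):=\min\Sigma(x)$ and $I(x):=I_{s(x)}(x)$. If $z\in I(x)$ and $s\geq s(x)$, then $|H_sf(x)-H_sf(z)|\lesssim N2^{-\gamma(s-s(x))}Mf(z)$. So for a suitable constant $C$,
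$$|V_tf(x)|\leq\inf_{I(x)}F\,,\qquad F:=H^\sharp f+CN\,Mf\,.$$
By (F1), Lemma \ref{thin} applies to $X=\{|V_tf|>\alpha\}$ with $Q=Q_t$ and $\lambda=1$. It gives $|\{|V_tf|>\alpha\}|\lesssim2^{-n}|\{F>\alpha\}|$ for all $\alpha>0$. Hence $\|V_tf\|_2\lesssim N2^{-n/2}\|f\|_2$.
\end{proof}

\begin{lem}\label{sept}{\rm[\textsf{Interaction of two trees}]}
Let $|g|\leq1$ and $h_t:=V_t^*g$. If $t\neq t'$, then
$$\big|\langle e^{-iQ_t}h_t,\,e^{-iQ_{t'}}h_{t'}\rangle\big|\lesssim N\Lambda^{-\frac\gamma{8d}}\int_{I_t\cap I_{t'}}\big(1+|h_t|^4+|h_{t'}|^4\big)\,.$$
\end{lem}

\begin{proof}
By (F1), $h_t$ is supported in $I_t$, and likewise for $t'$. So we may assume that $I:=I_t\subseteq I_{t'}$. We must estimate $\int_Ie^{iW}h_t\overline{h_{t'}}$, where $W:=Q_{t'}-Q_t$. Since $E_t\neq\emptyset$, (F2) and \eqref{mono} give $\Delta_I(W)>\Lambda$. Thus
$$\rho:=(\sup\nolimits_I|\nabla W|)^{-1}<\Lambda^{-1}l(I)\,.$$

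Let $I^\circ$ be the set of points of $I$ at distance greater than $\Lambda^{3/4}\rho$ from $\partial I$. For $\tau\in\{t,t'\}$ we have
$$h_\tau(y)=\sum_s\int_{\{x\in E_\tau:\ s\in\Sigma(x)\}}\overline{H_s(x,y)}\,g(x)\,dx\,.$$
We claim that for $y\in I^\circ$ only scales with $2^s\geq\Lambda^{3/4}\rho$ contribute. Indeed, if $2^s<\Lambda^{3/4}\rho$ and $|x-y|\leq2^s$, then $I_s(x)\subseteq I$. For $x\in E_\tau$ with $s\in\Sigma(x)$, (F2) would then give $\Lambda<\Delta_{I_s(x)}(W)\leq2^s/\rho$, which is impossible. Summing a geometric series, we conclude that
\beq\label{hold}
|h_\tau(y)-h_\tau(y')|\lesssim N\Big(\frac{|y-y'|}{\Lambda^{3/4}\rho}\Big)^\gamma,\qquad y,y'\in I^\circ.
\eeq

Partition $I$ into dyadic cubes $J$ with $\frac12\Lambda^{1/2}\rho<l(J)\leq\Lambda^{1/2}\rho$. Call $J$ \emph{good} if $J\subseteq I^\circ$ and $\Delta_J(W)\geq\Lambda^{1/4}$. By \eqref{hold}, on a good cube $h_t$ and $h_{t'}$ oscillate by $O(N\Lambda^{-\gamma/4})$, which is $O(1)$. Replacing them by their values at the center and using \eqref{vdc}, we get
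$$\Big|\int_Je^{iW}h_t\overline{h_{t'}}\Big|\lesssim\big(\Lambda^{-\frac1{4d}}+N\Lambda^{-\frac\gamma4}\big)\int_J(1+|h_t|)(1+|h_{t'}|)\,.$$
The sum over the good cubes therefore obeys the required bound.

Let $Z$ be the union of the other cubes. Those not contained in $I^\circ$ have total measure $O(\Lambda^{-1/4}|I|)$. On the rest, $|\nabla W|\leq2\Lambda^{-1/4}\sup_I|\nabla W|$. Applying \eqref{sub} to the partial derivative of $W$ with the largest supremum on $I$, we find that $|Z|\lesssim\Lambda^{-\frac1{4d}}|I|$. Hence
$$\int_Z|h_th_{t'}|\leq|Z|^{\frac12}\Big(\int_I|h_th_{t'}|^2\Big)^{\frac12}\lesssim\Lambda^{-\frac1{8d}}\int_I\big(1+|h_t|^4+|h_{t'}|^4\big)\,,$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
Let $x\in E_t$ and $b:=\max\Sigma(x)$. By (F1), for $s\leq b$ the polynomial $Q_x-Q_t$ oscillates by $O(2^{s-b}\Lambda^{-1})$ on $B(x,2^s)$. Therefore
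$$|T_\Sigma f(x)|\leq|V_t(e^{iQ_t}f)(x)|+O(\Lambda^{-1}Mf(x))\,.$$
The error term is acceptable, since $\Lambda^{-1}\leq2^{-n}\leq\beta_n$. The sets $E_t$ are disjoint. By duality, it thus remains to prove that for $|g|\leq1$ and $h_t=V_t^*g$,
\beq\label{last}
\Big\|\sum_te^{-iQ_t}h_t\Big\|_2^2\lesssim\beta_n^2\,|G|\,.
\eeq
By Lemma \ref{tree}, the diagonal terms contribute $\lesssim\beta_n^2\sum_t|E_t|\leq\beta_n^2|G|$.

Since $|V_tf|\leq\CC[H]f$, Lemma \ref{reg} with $p=\frac43$ gives $\|h_t\|_4^4\lesssim N^4|E_t|\leq N^4|I_t|$. By Lemma \ref{sept} and (F3), the off-diagonal terms contribute
$$\lesssim N\Lambda^{-\frac\gamma{8d}}\,2^{2n}\sum_t\big(|I_t|+\|h_t\|_4^4\big)\lesssim N^5\,2^{-10n}\,2^{3n}|G|\leq2^{-2n}|G|\,.$$
Here we used the definition of $\Lambda$ and the inequality $N\leq2^n$. This proves \eqref{last}, and with it the Main Proposition.
\end{proof}

\section{\bf Remarks}

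1) Condition (K2) cannot be dropped, even for $d=1$. Consider
$$K(x,y)=e^{i|x-y|^2}|x-y|^{-m}\chi_{\{|x-y|>1\}}\,.$$
It satisfies (K1) with $\omega=1$. It also satisfies (K3), because Van der Corput's lemma bounds $\int_a^be^{i(r^2-r\,\theta\cdot\xi)}\frac{dr}r$ uniformly in $\theta$, $\xi$ and $1\leq a<b$. Take $f(y)=e^{-i|y|^2}\chi_{B(0,2R)}(y)$, and choose $Q(y)=2x\cdot y$ at the point $x$. Then $C_Kf\gtrsim\log R$ on $B(0,R)$, so $C_K$ is unbounded on every $L^p$.

\smallskip
2) Conditions (K1) and (K2) hold for the product of $\Omega(\theta)$ with any H\"older continuous Calder\'on--Zygmund kernel. For the unmodulated theory of such rough kernels, see Hofmann \cite{ho}. An example is the Calder\'on commutator
$$K(x,y)=\Omega(\theta)\,\frac{b(x)-b(y)}{|x-y|^{m+1}}\,,$$
where $b$ is Lipschitz, $\Omega\in L\log L(\Sp)$ and $\int_{\Sp}\theta\,\Omega(\theta)\,d\theta=0$. Here (K3) is Calder\'on's theorem \cite{ca}. So the maximal polynomial modulation of this commutator is bounded on $L^p$ for $1<p<\infty$.

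\smallskip
3) We record the origin of the ideas that we have borrowed.

3.1) Lemma \ref{rot} is modeled on the method of rotations \cite{cz}. Interpolating an $L^2$ gain against $L^p$ bounds for smoothed pieces is the scheme of Duoandikoetxea and Rubio de Francia \cite{dr}. The rescaling of atoms in the Corollary is a standard device; see for instance \cite{fp}.

3.2) The $TT^*$ argument in Lemma \ref{single} follows the pattern of \cite{sw}. The use of a mixed derivative in Lemma \ref{two} is an elementary form of H\"ormander's $L^2$ estimate for oscillatory integral operators. The Fourier computation in Lemma \ref{avg} is the familiar one from velocity averaging lemmas.

3.3) Densities, trees, forests and the counting argument in Lemma \ref{dec} come from Fefferman \cite{f}. Their polynomial versions are due to Lie (\cite{lie1}, \cite{lie2}) and Zorin-Kranich \cite{zk}. Our clusters take the place of a nested discretization of $\Q$, and our sparse selections play the role of antichains. Adapting the decomposition to a testing set $G$ follows \cite{b2} and \cite{bdjst}.

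3.4) Becker \cite{b1} observed that this scheme can be arranged to lose only logarithmically in the Lipschitz constant of the kernel, and in \cite{b2} he combined it with smoothing estimates for the paraboloid. Our separate treatment of the level $n_0\approx\log N$ rests on the same principle. Lemma \ref{single} turns the logarithmic loss into a power gain.

\smallskip
4) The proof uses the linear structure of $\R^m$ and the invariance of $\Q$ under linear maps. It does not cover the metric spaces or the one-sided kernels of \cite{bdjst}, and we make no claim at the endpoint $p=1$.

\end{document}
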